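\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fu}{\mathfrak u}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\lin}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\quad}
\newcommand{\done}{\hfill$\Box$\par\medskip}
\renewcommand{\arraystretch}{1.2}
\begin{document}

\begin{center}{\Large\bf Affine Vector Fields and a Short Classification of\\[3pt] 3-dimensional Left-symmetric Algebras}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\large\bf Abstract}\end{center}

We give a short, self-contained proof of Bai's classification of 3-dimensional complex left-symmetric algebras, in the corrected form due to Abdurasulov, Daukeyeva and Saydaliyev. Such an algebra is viewed as a Lie algebra of affine vector fields with an open orbit, and its ideal of nilpotent fields is normalized first. In the main case this ideal is one of thirteen planes, none depending on a parameter, and the exceptional algebras are read off from the zeros of a few linear forms. We prove both that the list is complete and that it has no repetitions.

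\section{Introduction}

A left-symmetric algebra is the infinitesimal form of a left-invariant affine structure on a Lie group. The same algebras arise from homogeneous cones, rooted trees and deformation theory; see the survey [Bu]. They are plentiful even in small dimension, and their defining equations are quadratic in the structure constants.

The complex algebras of dimension 3 were classified by Bai [Bai]. He fixes a Lie algebra, lists its 3-dimensional representations, finds the bijective 1-cocycles of each, and reduces them by automorphisms. This involves 54 types of representations. The argument is presented for the Heisenberg algebra and omitted for the others. Starting from Bai's list, Abdurasulov, Daukeyeva and Saydaliyev [ADS, Section 2.1] added a missing one-parameter family and removed some repetitions and misprints. It is this corrected theorem that we prove. Over the real field, A\"\i t Aissa, El Bourkadi and Mansouri [AEM] obtain a classification by splitting off a 2-dimensional connection and solving the remaining quadratic equations.

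Two choices shorten the work. The first is to forget the base point. A left-symmetric algebra is a Lie algebra $\fg$ of affine vector fields together with a point of an open orbit, and over $\C$ the choice of point is immaterial. Hence every affine change of coordinates is available. The second is to sort by the ideal $\fn$ of nilpotent fields in $\fg$, and not by the isomorphism type of $\fg$. When $\dim\fn=2$, which covers most of the list, only one further generator has to be normalized. All the Lie algebras, including the abelian one, are then treated together. We need no list of Lie algebras, of their automorphisms or of their representations, and no cocycle is computed.

The tools are known. The passage to affine vector fields is classical ([H], [Me], [Ki], [Bau]), and Fried and Goldman [FG] classified the unimodular simply transitive affine actions on $\mathbb R^3$. For complete algebras, Gichev [Gi] uses transitivity to fit a weight decomposition to the base point. Building a solvable algebra inside the normalizer of a nilpotent one is a standard plan (see, for example, [ABG]). We also use the local algebra construction of Hassett and Tschinkel [HT], and the removal of non-resonant terms that goes back to Poincar\'e and Dulac. Our contribution is the proof assembled from them.

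Section 2 sets up the correspondence with vector fields. Section 3 proves the classification and ends with a table matching it to Bai's labels. We do not repeat Bai's determination of which entries are associative, Novikov and so on. All algebras are finite-dimensional over $\C$, and $\lin{\ }$ denotes linear span. Besides linear algebra we use only the basic theory of Lie algebras: the theorems of Engel, Lie and Weyl, and weight decompositions for nilpotent algebras.

\section{Left-symmetric algebras and affine vector fields}

\subsection{Preliminaries}

\head{Definition 2.1} An algebra $A$, with left multiplications $L_uv=uv$, is {\it left-symmetric} if
\begin{equation}
[L_u,L_v]=L_{uv-vu}\qquad(u,v\in A).\tag{2.1}
\end{equation}
The bracket $uv-vu$ then defines the {\it sub-adjacent} Lie algebra of $A$.

\head{Definition 2.2} A {\it bijective 1-cocycle} of a Lie algebra $\mathcal G$ is a pair $(f,\pi)$, where $f$ is a representation on a space $V$ and $\pi:\mathcal G\to V$ is a linear bijection with $\pi[u,v]=f(u)\pi v-f(v)\pi u$. It is {\it isomorphic} to $(gfg^{-1},g\pi)$ for each linear bijection $g$. It is {\it equivalent} to every pair isomorphic to $(f\sigma,\pi\sigma)$ for some $\sigma\in\operatorname{Aut}\mathcal G$.

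\medskip
For completeness we first prove [Bai, Theorem 2.1]. The argument works over any field.

\head{Theorem 2.1} {\it Isomorphism classes of bijective 1-cocycles of $\mathcal G$ correspond bijectively to left-symmetric products with sub-adjacent Lie algebra $\mathcal G$. Two cocycles are equivalent if and only if their products are isomorphic.}

\head{Proof} Each isomorphism class contains exactly one pair $(L,\mathrm{id})$, obtained with $g=\pi^{-1}$. Put $uv=L_uv$. The cocycle identity says that $[u,v]=uv-vu$, and then $L$ is a representation exactly when (2.1) holds. Twisting by $\sigma$ replaces the product by $\sigma^{-1}(\sigma u\cdot\sigma v)$. Conversely, an isomorphism between two such products preserves commutators, so it lies in $\operatorname{Aut}\mathcal G$.\done

\subsection{\'Etale algebras of affine vector fields}

\head{Definition 2.3} Let $\fg$ be an $n$-dimensional Lie algebra of affine vector fields on $\C^n$, and let $\delta$ be the determinant of the coefficients of a basis. We call $\fg$ {\it \'etale} if the polynomial $\delta$ is not zero. Two spaces of fields are {\it conjugate} if an affine change of coordinates carries one to the other.

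\medskip
Choose a point $o$ with $\delta(o)\ne0$. For $u\in\C^n$ let $X_u\in\fg$ be the field with $X_u(o)=u$, and define a product on $\C^n$ by
\begin{equation}
X_u(o+v)=u+uv.\tag{2.2}
\end{equation}

\head{Theorem 2.2} {\it Formula (2.2) induces a bijection from conjugacy classes of \'etale algebras on $\C^n$ to isomorphism classes of $n$-dimensional left-symmetric algebras. The sub-adjacent Lie algebra is isomorphic to $\fg$.}

\head{Proof} Any bilinear product defines a space of fields by (2.2), and
$$[X_u,X_v](o+w)=-(uv-vu)-[L_u,L_v]w.$$
So this space is a Lie algebra exactly when (2.1) holds, and then $u\mapsto-X_u$ preserves brackets. An affine map taking $o$ to $o'$ carries $\fg$ to $\fg'$ exactly when its linear part is an isomorphism of the products.

It remains to see that $o$ does not matter. The flows of the fields in $\fg$ generate a group of affine maps preserving $\fg$. Its orbits in $\{\delta\ne0\}$ are open. The complement of a complex hypersurface is connected, so there is only one such orbit.\done

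\subsection{The classification procedure}

From now on $n=3$. We use coordinates $x,y,z$ and put
$$p=\partial_x,\quad q=\partial_y,\quad r=\partial_z,\qquad D(a,b,c)=a\,xp+b\,yq+c\,zr.$$
Affine fields are the same as operators on $F=\lin{1,x,y,z}$ that kill $1$. An affine change of coordinates is a change of basis of $F$ that keeps $1$. The words nilpotent, semisimple, rank and kernel refer to the action on $F$.

\head{Lemma 2.3} {\it An \'etale algebra $\fg$ on $\C^3$ is solvable. Its nilpotent fields form an ideal $\fn\supset[\fg,\fg]$.}

\head{Proof} If $\fg$ is not solvable, it is $sl(2,\C)$, and $\lin1$ has an invariant complement in $F$. This complement is the adjoint module or has a trivial summand. So $\fg$ kills a non-constant quadratic or linear function, which forces $\delta=0$. Thus $\fg$ is solvable. By Lie's theorem it is triangular in some basis, and $\fn$ is the kernel of the diagonal.\done

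We call a field or a coordinate change {\it triangular} if it preserves $\lin{1,x}$ and $\lin{1,x,y}$. The general triangular field is
$$T=D(a,b,c)+t_1p+t_2q+t_3r+t_4\,xq+t_5\,xr+t_6\,yr,$$
and it satisfies
\begin{equation}
\begin{aligned}
{}[T,p]&=-ap-t_4q-t_5r,&\qquad [T,xq]&=(a-b)xq+t_1q-t_6\,xr,\\
[T,q]&=-bq-t_6r,& [T,xr]&=(a-c)xr+t_1r,\\
[T,r]&=-cr,& [T,yr]&=(b-c)yr+t_2r+t_4\,xr.
\end{aligned}\tag{2.3}
\end{equation}
In particular, these six monomial fields are eigenvectors of $\ad D(a,b,c)$. We call the eigenvalues their {\it weights}.

The dimension of $\fn$ is an invariant. In the main case, $\dim\fn=2$, there are three steps.

Step 1: Put $\fn$ in normal form.

Step 2: Read its normalizer from (2.3).

Step 3: Remove the terms of non-zero weight from the remaining generator of $\fg$.

\section{The 3-dimensional complex left-symmetric algebras}

\head{Theorem 3.1} {\it Every 3-dimensional complex left-symmetric algebra is isomorphic to the algebra (2.2) of exactly one entry in Propositions 3.2, 3.5 and 3.6, up to the identifications of parameters stated there.}

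\medskip
Parameters range over $\C$ unless stated otherwise, and $\sim$ marks an identification. One may take $o=(1,1,2)$ for every entry. By Theorem 2.2 and Lemma 2.3, it suffices to prove the three propositions.

\subsection{The algebras with $\dim\fn\le1$}

\head{Proposition 3.2} {\it Up to conjugacy, the only \'etale algebra with $\fn=0$ is $\lin{xp,yq,zr}$. Those with $\dim\fn=1$ are classified by the algebras $\fh\oplus\C Y$ of Table 1.}

\begin{center}
Table 1\\[3pt]
\begin{tabular}{l|l|l}
\hline
$\fh$&$Y$&parameters\\\hline
$\lin{xp+\lambda zr,\ yq+\mu zr}$&$r$&$(\lambda,\mu)\sim(\mu,\lambda)$\\
$\lin{xp+\lambda zr,\ yq+\mu zr}$&$xr$&$\lambda,\mu$\\
$\lin{xp,\ yq+2zr}$&$q+yr$&\\
$\lin{xp-zr,\ yq+2zr}$&$xq+yr$&\\
$\lin{xp+zr,\ yq+zr}$&$q+xr$&\\\hline
$\lin{yq+\lambda p,\ zr+p}$&$r$ or $yr$&$\lambda$\\
$\lin{yq+\lambda p,\ zr+\mu p}$&$yp$&$(\lambda:\mu)\in\mathbb P^1$\\
$\lin{xp+yq+\lambda xq,\ zr+xq}$&$r$ or $xr$&$\lambda$\\
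$\lin{xp+yq+\lambda xq,\ zr+\mu xq}$&$q$ or $zq$&$(\lambda:\mu)\in\mathbb P^1$\\\hline
\end{tabular}
\end{center}

\head{Proof} The weights of $\fg$ on $F$ (the diagonal entries in Lie's theorem) include $0$ and span $(\fg/\fn)^*$. If $\fn=0$, then $\fg$ is abelian with four distinct weights, so it is diagonal.

Let $\fn=\C Y$. There are at least three distinct weights. We first attach to $\fg$ an abelian complement $\fh$ of $\fn$, well defined up to conjugacy. If $Y$ is not central, choose $T$ with $[T,Y]=Y$ and let $\fh$ be its centralizer in $\fg$. This is a complement, and $[\fh,\fh]\subset\fh\cap\fn=0$. Any abelian complement is the centralizer of some $T+sY$, so it is conjugate to $\fh$ under $\exp\fn$. If $Y$ is central, then $\fg$ is a nilpotent Lie algebra, and $F$ is the sum of its generalized weight spaces. These are two lines and a plane, since $Y\neq0$. The nilpotent part of every field in $\fg$ is therefore a multiple of $Y$, and we let $\fh$ consist of the semisimple parts.

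{\it Case 1: $\fh$ is diagonalizable.} Since $Y$ is a weight vector, it has a Jordan basis of weight vectors in which one chain ends at $1$. Listing that chain first, the possible chain lengths are
$$(2,1,1),\quad(1,2,1),\quad(3,1),\quad(1,3),\quad(2,2),\quad(4).$$
These are invariants, and they give $Y=r$, $xr$, $q+yr$, $xq+yr$, $q+xr$, $p+xq+yr$ respectively. In the last case the diagonal fields normalizing $\C Y$ form only a line, which cannot contain $\fh$. In the preceding three cases they form the plane shown in the table.

For $Y=r$ or $xr$, we have $\delta\ne0$ exactly when $a,b$ are coordinates on $\fh\subset\{D(a,b,c)\}$. Then $\fh$ is given by $c=\lambda a+\mu b$. Here $c$ is the weight on $F/\ker Y$, and $a,b$ are the weights on $\ker Y/\lin1$. If $Y=r$, they can be interchanged. If $Y=xr$, then $a$ is singled out as the weight on $YF$.

{\it Case 2: $\fh$ is not diagonalizable.} Now $Y$ is not central, and the generalized weight spaces of $\fh$ are two lines and a plane. The nilpotent parts of the fields in $\fh$ are multiples of one operator $P$. In suitable coordinates, either
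$$F=\lin{1,x}\oplus\lin y\oplus\lin z,\qquad P=p,\qquad \fh=\lin{yq+\lambda P,\ zr+\mu P},$$
or
$$F=\lin1\oplus\lin{x,y}\oplus\lin z,\qquad P=xq,\qquad \fh=\lin{xp+yq+\lambda P,\ zr+\mu P}.$$
Here $(\lambda,\mu)\ne(0,0)$, and rescaling $x$ rescales this pair.

Being a common eigenvector of $\ad\fh$, the field $Y$ commutes with $P$. The three weights are not collinear, so their six non-zero differences are distinct. Hence $Y$ maps one weight space into another and vanishes on the rest. Together with $Y1=0$ and $[P,Y]=0$, this leaves, up to a factor, $Y=r,yr,yp$ in the first situation (up to $y\leftrightarrow z$) and $Y=r,xr,q,zq$ in the second. The condition $\delta\ne0$ means $\mu\ne0$ for $Y=r,xr,yr$, and always holds for the others. The position of the plane and the source and target of $Y$ distinguish these seven types. They also order the two non-zero weights, so $(\lambda:\mu)$ is an invariant.\done

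\subsection{Planes of nilpotent fields}

The second column of Table 2 lists thirteen planes. The last two columns describe their normalizers, in the notation of (2.3).

\begin{center}\small
Table 2\\[3pt]
\begin{tabular}{r|l|l|l}
\hline
&$X,\ Y$&conditions on $T$&monomials (weights)\\\hline
1&$q,\ r$&&\\
2&$xq,\ xr$&&\\
3&$q,\ xr$&$t_1=t_6=0$&$xq\ (a-b)$, $r\ (-c)$\\
4&$q+xr,\ r$&$c=a+b$&$p,yr\ (-a)$, $q\ (-b)$, $xq\ (a-b)$\\
5&$xq+r,\ xr$&$c=b-a$, $t_1=0$&$q\ (-b)$, $r\ (a-b)$, $yr\ (a)$\\
6&$q+yr,\ r$&$c=2b$, $t_4=0$&$p\ (-a)$, $q\ (-b)$, $xr\ (a-2b)$\\
7&$q+yr,\ xr$&$c=2b$, $t_1=0$, $t_2=t_6$&$r\ (-2b)$, $xq\ (a-b)$\\
8&$xq+yr,\ r$&$c=2b-a$, $t_1=0$, $t_4=t_6$&$q\ (-b)$, $xr\ (2a-2b)$\\
9&$xq+yr,\ xr$&$c=2b-a$, $t_1=t_2=0$&$r\ (a-2b)$, $xq\ (a-b)$\\
10&$p+xq,\ r$&$b=2a$, $t_1=t_4$, $t_6=0$&$q\ (-2a)$, $xr\ (a-c)$\\
11&$p+xq+yr,\ r$&$b=2a$, $c=3a$, $t_1=t_4=t_6$&$q,xr\ (-2a)$\\
12&$p+xq+yr,\ q+xr$&as in row 11, and $t_2=t_5$&$r\ (-3a)$\\
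13&$p+yr,\ q+xr$&$c=a+b$, $t_1=t_6$, $t_2=t_5$, $t_4=0$&$r\ (-a-b)$\\\hline
\end{tabular}
\end{center}

\head{Proposition 3.3} {\it Let $\fa$ be a 2-dimensional ideal of an \'etale algebra $\fg$, consisting of nilpotent fields. Then $\fa$ is conjugate to exactly one plane $\lin{X,Y}$ of Table 2.}

\head{Proof} By Engel's theorem $\fa$ is nilpotent, hence abelian. Write $\fg=\fa\oplus\C T$, and let $K\subset F$ be the common kernel of $\fa$. Since $\delta\ne0$, we have $\dim K\le2$.

{\it Case 1: $K=\lin{1,x}$.} Applying Engel's theorem to $F/K$, we may assume that each field of $\fa$ has the form $uq+(v+\varepsilon y)r$, with $u,v\in K$ and $\varepsilon\in\C$. If some $\varepsilon$ is non-zero, add an element of $K$ to $y$ to obtain a basis $X=uq+yr$, $Y=u'q+vr$. Then $0=[X,Y]=-u'r$. So there are two possibilities:
\begin{itemize}
\item[(i)] $X=uq+yr$ and $Y=vr$, with $u,v\in K$;
\item[(ii)] the coefficients of $q,r$ in $X,Y$ form a $2\times2$ matrix $M(x)$ with entries in $K$.
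\end{itemize}
In both, $X\wedge Y=d(x)\,q\wedge r$ for a polynomial $d$, and $\delta=\pm d\cdot Tx$. The field $T$ preserves $K$, so $0\ne Tx\in K$. Also $\ad T$ preserves both $\fa$ and $\lin{q,r}$. Applying it to $X\wedge Y$ gives $(Tx)\,d'\in\C d$. Comparing multiplicities, we find that
\begin{equation}
\text{every root of $d$ is a root of $Tx$.}\tag{3.1}
\end{equation}
After translating $x$, therefore, $d$ is a monomial.

In (i), $d=uv$, and rescaling gives $u,v\in\{1,x\}$. These are rows 6--9. They are distinguished by the lines $\fa^2F=\C u$ and $YF=\C v$, because $\C Y$ is the only line of rank one operators in $\fa$. (Here $\fa^2$ refers to composition of operators.)

In (ii), $\fa^2F=0$. By changing the basis of $\fa$ and the coordinates $y,z$, we make $M(1)=I$ and put $J=M(0)$ in Jordan form. Then $M(x)=xI+(1-x)J$. Its determinant is a monomial, so the eigenvalues of $J$ lie in $\{0,1\}$. The matrices $I$, $0$, $\operatorname{diag}(1,0)$ and the Jordan blocks with eigenvalues $1$ and $0$ give rows 1--5 in this order (after $z\mapsto-z$ in row 4). These rows are distinguished by $\deg d$ and by whether $\fa$ contains an operator of rank two.

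{\it Case 2: $K=\lin1$.} Following [HT], let $R$ be the commutative unital algebra of operators on $F^*$ generated by the transposes of $\fa$. It is local, with maximal ideal $\fm=\fa R$. The space $F^*/\fm F^*=K^*$ is a line, so the faithful module $F^*$ is cyclic, and $F^*\cong R$. Thus $\dim R=4$. The affine space $\{\xi\in F^*:\xi(1)=1\}$ becomes $1+\fm$, and the fields of $\fa$ become multiplications by elements of $R$.

If $\dim\fm/\fm^2=1$, then $R=\C[t]/(t^4)$, and $\fa$ is $\lin{t,t^3}$ or $\lin{t,t^2+\kappa t^3}$. Replacing $t$ by $t+\frac\kappa2(t^2+\kappa t^3)$ makes $\kappa=0$. In the basis $t,t^2,t^3$ of $\fm$ we get rows 11 and 12.

Otherwise $\fm=\fa\oplus\fm^2$, with $\dim\fm^2=1$ and $\fm^3=0$. The product is then a non-zero symmetric form on $\fa$, so $\fa$ has a basis $s,t$ with $st=t^2=0$ or with $s^2=t^2=0$. The bases $s,s^2,t$ and $s,t,st$ of $\fm$ give rows 10 and 13. No two of the four pairs $(R,\fa)$ are isomorphic.\done

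\head{Proposition 3.4} {\it Let $\fa$ be one of the planes in rows 3--13. Every coordinate change preserving $\fa$ is triangular, possibly after composition with $x\leftrightarrow y$ in row 13. The Lie algebra of affine fields normalizing $\fa$ is the direct sum of $\fa$, the span of the listed monomials, and the space of fields $D(a,b,c)$ satisfying the listed conditions.}

\head{Proof} We recover the flag from $\fa$. The space $\lin{1,x}$ is $K$ in rows 3--9, $\fa F$ in row 10, and $\fa^2F$ in rows 11 and 12. The space $\lin{1,x,y}$ is $\fa F$ in rows 11--13, and $\ker Y$ in rows 3--10. In rows 4--10, $\C Y$ is the only line of rank one operators in $\fa$; in row 3 it is the only one whose image is not $\lin1$. In row 13, the only lines of operators with square zero are $\C X$ and $\C Y$. They are exchanged by $x\leftrightarrow y$, and $\ker Y=\lin{1,x}$.

This proves the first assertion. Applied to flows, it shows that a normalizing field $T$ is triangular. By (2.3), the requirements $[T,X],[T,Y]\in\fa$ are the linear conditions in the third column. For example, in row 8 we have $[T,Y]=-cY$ and
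$$[T,X]=(a-b)xq+(b-c)yr+t_1q+(t_4-t_6)xr+t_2r.$$
In each row the listed monomials complete $X,Y$ to a basis of the solutions with $a=b=c=0$.\done

\subsection{The algebras with $\dim\fn=2$}

\head{Proposition 3.5} {\it The \'etale algebras with $\dim\fn=2$ are classified up to conjugacy by the algebras $\fn\oplus\C T$ of Table 3, where the choices of $T$ are separated by semicolons.}

\begin{center}\small
Table 3\\[3pt]
\begin{tabular}{r|l|l}
\hline
&$\fn$&$T$\\\hline
1&$\lin{q,r}$&$D(1,b,c)$, $(b,c)\sim(c,b)$;\quad $D(1,b,b)+yr$;\\
&&$D(1,1,c)+xq$;\quad $D(1,1,1)+xq+yr$;\\
&&$D(0,1,c)+p$, $c\sim c^{-1}$ for $c\ne0$;\\
&&$D(0,1,1)+p+yr$;\quad $D(0,0,1)+p+xq$\\\hline
2&$\lin{xq,xr}$&$D(1,b,c)$, $(b,c)\sim(c,b)$;\quad $D(1,b,b)+yr$;\\
&&$D(1,0,c)+q$;\quad $D(1,0,0)+q+yr$\\\hline
3&$\lin{q,xr}$&$D(1,b,c)$;\quad $D(1,1,c)+xq$;\quad $D(1,b,0)+r$;\\
&&$D(1,1,0)+xq+r$\\\hline
4&$\lin{q+xr,r}$&$D(1,b,1+b)$;\quad $D(1,0,1)+q$;\quad $D(1,1,2)+xq$;\\
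&&$D(0,1,1)+p+\lambda yr$\\\hline
5&$\lin{xq+r,xr}$&$D(1,b,b-1)$;\quad $D(1,0,-1)+q$;\quad $D(1,1,0)+r$\\\hline
6&$\lin{q+yr,r}$&$D(1,b,2b)$;\quad $D(1,0,0)+q$;\quad $D(1,\frac12,1)+xr$;\\
&&$D(0,1,2)+p$\\\hline
7&$\lin{q+yr,xr}$&$D(1,b,2b)$;\quad $D(1,0,0)+r$;\quad $D(1,1,2)+xq$\\\hline
8&$\lin{xq+yr,r}$&$D(1,b,2b-1)$;\quad $D(1,0,-1)+q$;\quad $D(1,1,1)+xr$\\\hline
9&$\lin{xq+yr,xr}$&$D(1,b,2b-1)$;\quad $D(1,\frac12,0)+r$;\quad $D(1,1,1)+xq$\\\hline
10&$\lin{p+xq,r}$&$D(1,2,c)$;\quad $D(1,2,1)+xr$;\quad $D(0,0,1)+q$\\\hline
11&$\lin{p+xq+yr,r}$&$D(1,2,3)$\\\hline
12&$\lin{p+xq+yr,q+xr}$&$D(1,2,3)$\\\hline
13&$\lin{p+yr,q+xr}$&$D(a,1-a,1)$, $a\sim1-a$;\quad $D(1,-1,0)+r$\\\hline
\end{tabular}
\end{center}

\head{Proof} By Proposition 3.3 we may fix the row. We must classify the non-nilpotent fields $T$ that normalize $\fn$ and give $\delta\ne0$. They are taken modulo $\fn$, up to a factor, and up to coordinate changes preserving $\fn$.

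{\it Rows 1 and 2.} The coordinate changes preserving $\fn$ are those preserving $\lin{1,x}$ in row 1, and those preserving $\lin x$ in row 2. Put $w=(y,z)$. Modulo $\fn$ we can normalize $T$ so that, for a $2\times2$ matrix $B$ and a vector $v\in\C^2$,
$$\text{row 1:}\quad Tx=x\text{ or }1,\quad Tw=Bw+xv;\qquad\quad\text{row 2:}\quad Tx=x,\quad Tw=Bw+v.$$
Let $\theta=1$ in row 1 with $Tx=x$, and $\theta=0$ otherwise. The substitutions $w\mapsto w+k_0+xk_1$ change $v$ exactly by the elements of the image of $B-\theta$. The remaining freedom consists of linear changes of $w$, rescaling of $v$ and, when $Tx=1$, rescaling of $B$. When $Tx=1$, the matrix $B$ must not be nilpotent. The centralizer of $B$ in $GL(2,\C)$ is transitive on the non-zero elements of $\operatorname{coker}(B-\theta)$, since this space has dimension at most one unless $B=\theta I$. So the complete invariants are $Tx$, the Jordan form of $B$ (up to a factor if $Tx=1$), and whether $v$ vanishes in the cokernel. This gives rows 1 and 2.

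{\it Rows 3--13: normal forms.} By Proposition 3.4, $T=D+W$. Here $D=D(a,b,c)\ne0$ normalizes $\fn$, and $W$ belongs to the Lie algebra $\fu$ of strictly triangular fields normalizing $\fn$. Take weights with respect to $D$, and let $\fu^k$ be the lower central series of $\fu$. Suppose that the part of $W$ of non-zero weight lies in $\fu^k$. Write it as $[D,Z]$ with $Z\in\fu^k$. After applying $\exp\ad Z$ to $T$, the part of non-zero weight lies in $\fu^{k+1}$. Repeating this and then subtracting an element of $\fn$, we reach
$$T=D+U,$$
where $U$ is a combination of those monomials in Table 2 whose weight is zero.

In rows 3--9, $\delta\ne0$ means $Tx\ne0$. So either we can scale $T$ to have $a=1$, or $a=0$ and $U$ involves $p$. The latter occurs only in rows 4 and 6, where we scale to $b=1$.

In rows 10--13, the fields $X,Y$ are everywhere independent and kill the function
$$\varphi=y-\tfrac12x^2\ \ \text{(rows 10, 11)},\qquad z-xy+\tfrac13x^3\ \ \text{(row 12)},\qquad z-xy\ \ \text{(row 13)}.$$
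So $\delta\ne0$ means $T\varphi\ne0$. If $D\varphi\ne0$, we scale to $a=1$ in rows 10--12 and to $a+b=1$ in row 13. Otherwise we can scale to $D=D(0,0,1)$ in row 10 or $D=D(1,-1,0)$ in row 13, and $U$ must involve $q$ or $r$ respectively.

The possible terms of $U$ are now found by setting the weights in Table 2 equal to zero. Two terms can occur together only for $D(1,1,0)$ in row 3 and $D(0,1,1)$ in row 4. Except in the latter case, the weights of the terms are linearly independent forms on the space of diagonal fields normalizing $\fn$. The flows of those fields then scale every non-zero coefficient of $U$ to $1$. In the excepted case we scale the coefficient of $p$ to $1$ and call that of $yr$ $\lambda$. The result is Table 3, and every entry is \'etale by the criteria just used.

{\it Rows 3--13: no repetitions.} A triangular coordinate change preserves the diagonal part of a triangular field. So the normalized $D$ is an invariant, apart from the exchange $a\leftrightarrow b$ in row 13. The fields of $\fg$ with diagonal part $D$ form the coset $T+\fn$. Since $\fn$ is abelian, conjugation by $\exp\fn$ adds arbitrary elements of $[T,\fn]$ to these fields. The space $[T,\fn]$ contains the part of $\fn$ of non-zero weight, because $D$ is the semisimple part of $T$. Thus each field in $T+\fn$ is conjugate to some $D+U+Z$ with $Z\in\fn$ of weight zero, whose nilpotent part is $U+Z$. It follows that $T+\fn$ contains a semisimple field exactly when $U=0$. This separates the entries with the same $D$, except in the two cases noted above.

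For $D(1,1,0)$ in row 3, the weights on $\fn$ are $\pm1$, so all fields in $T+\fn$ are conjugate to $T$. The four choices $U=0,xq,r,xq+r$ give $T$ four different Jordan forms on $F$.

For $T=D(0,1,1)+p+\lambda yr$ in row 4, evaluation on $1,x,y,z$ gives the operator identity
$$Z(T-1)=\lambda\,TZ\qquad(Z\in\fn),$$
and $TX\ne0$. Since $\fn^2F=0$, the identity is unchanged when an element of $\fn$ is added to $T$. So $\lambda$ is an invariant.\done

\subsection{The algebras with $\dim\fn=3$}

\head{Proposition 3.6} {\it The \'etale algebras with $\fn=\fg$ are classified up to conjugacy by:
\begin{itemize}
\item[{\rm(a)}] $\lin{p+\lambda yr,\ q+\mu xr,\ r}$, with $(\lambda,\mu)\in\C^2$ taken up to order and a non-zero factor;
\item[{\rm(b)}] $\lin{p+xr+\kappa yr,\ q-\kappa xr,\ r}$, with $\kappa\in\{0,1\}$;
\item[{\rm(c)}] $\lin{p+xq+\lambda yr,\ q+\mu xr,\ r}$, with $(\lambda:\mu)\in\mathbb P^1$.
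\end{itemize}}

\head{Proof} Each of these spaces has $\delta=1$ and all its brackets in $\C r$, so it is \'etale.

Conversely, make $\fg$ strictly triangular by Engel's theorem. Since $\delta\ne0$, some $T\in\fg$ has $Tx=1$, and the fields killing $x$ form a 2-dimensional ideal $\fa$. By (3.1), $d$ is constant, so we may take $\fa$ from row 1, 4 or 6. We may also take $T$ strictly triangular: in row 1 by a linear change of $y,z$, and in the other two by Proposition 3.4. Hence
$$\fg=\lin{p+\varepsilon xq+(\alpha x+\beta y)r,\ \ q+(\gamma x+\eta y)r,\ \ r},$$
where $\varepsilon\eta=0$ by the condition $t_4=0$ of row 6. At $o=0$, formula (2.2) gives the algebra $A$ with
$$e_1e_1=\varepsilon e_2+\alpha e_3,\quad e_1e_2=\beta e_3,\quad e_2e_1=\gamma e_3,\quad e_2e_2=\eta e_3,\quad e_3A=Ae_3=0.$$

If $\varepsilon=0$, the product is a bilinear form on $A/\C e_3$, and isomorphism of algebras amounts to congruence of forms. When the symmetric part has rank 0 or 2, a basis of isotropic vectors gives (a). The pair $(\lambda,\mu)$ is determined as stated: in rank 2 there are just two isotropic lines, and in rank 0 we have $\mu=-\lambda$. When the symmetric part has rank 1 we get (b), with $\kappa$ recording whether the skew part vanishes.

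If $\varepsilon\ne0$, then $\eta=0$. Taking $e_1e_1$ as the new $e_2$ leaves only the products $e_1e_1=e_2$, $e_1e_2=\lambda e_3$, $e_2e_1=\mu e_3$. For $\lambda=\mu=0$ this is (b) with $\kappa=0$. Otherwise we have (c), which is distinguished from (a) and (b) by $\dim A^2=2$. Rescaling $e_3$ rescales $(\lambda,\mu)$. The ratio $(\lambda:\mu)$ is an invariant, being the ratio of $u(uu)$ to $(uu)u$ for every $u\notin A^2$.\done

This completes the proof of Theorem 3.1.

\subsection{Comparison with the earlier lists}

This subsection is not used in the proof. It locates the algebras of [Bai] (arXiv version, with two misprints corrected as in [ADS]) in our list. To place an algebra, one writes down its three fields by (2.2) and normalizes them as above. We abbreviate $({\rm D}_l\text{-}k)$, $(\bar{\rm D}_1\text{-}k)$ and $({\rm D}_{1/2}\text{-S-}k)$ to D$k$, $\bar{\rm D}k$ and S$k$, and similarly for the series H, N and E. Semicolons separate our successive entries.

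\begin{center}\small
\begin{tabular}{l|p{12.3cm}}
\hline
Table 1&N2, N3; N22, N23, N25$_0$, N26; N30; N45; N25$_{\lambda\ne0}$; N4; N24; N27--N29 and the family below; N8, N14; N32, N43; N7, N13; N31, N37\\\hline
Table 3, row 1&N1, $\bar{\rm D}1$, D1 ($\lambda\ne0$); H4, E1$_{\lambda\ne0}$; N6, $\bar{\rm D}2$, D2, D3; E2; N1$_0$, $\bar{\rm D}1_0$, D1$_0$; E1$_0$; N5\\
row 2&N38, $\bar{\rm D}11$, D11; H1, E7; N39, $\bar{\rm D}12$, D12, D13; E8\\
row 3&N9, N18, $\bar{\rm D}3$, D4, D16; N15, $\bar{\rm D}7$, D8, D20; N19, $\bar{\rm D}4$, D5, D17; (D$_{-1}$-T-1)\\
row 4&N11, N21, D7, D19; N12; S3; $\bar{\rm D}6$, E3, E4\\
row 5&N40, N42, D14, D15; S4; N41\\
row 6&S1$_{\lambda\ne0}$; H3; S2; S1$_0$\\
row 7&N33, N36, $\bar{\rm D}9$, D9, (D$_{l\ne1/2}$-S-2); N34; E9\\
row 8&N16, N44, $\bar{\rm D}8$, D21, (D$_{l\ne1/2}$-S-1); E6; N17\\
row 9&S5; S6; H2\\
row 10&N20, $\bar{\rm D}5$, D6, D18; E5; N10\\
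rows 11, 12&(D$_{1/3}$-T-1); S7\\
row 13&N35, $\bar{\rm D}10$, D10 ($l\ne-1$); D10 ($l=-1$)\\\hline
Proposition 3.6&H5, H7$_{\lambda\ne1/4}$, H8; H7$_{1/4}$; H6, H9, H10\\\hline
\end{tabular}
\end{center}

\head{Remark 1} The family added in [ADS] has non-zero products $e_1e_1=e_1+e_2$, $e_2e_3=-e_2$, $e_3e_3=\lambda e_2-e_3$. Only the values $\lambda=0,1$ occur in [Bai]. In coordinates $x_1,x_2,x_3$ its fields are
$$(1+x_1)\partial_1+x_1\partial_2,\qquad(1-x_3)\partial_2,\qquad(1-x_3)\partial_3+\lambda x_3\partial_2.$$
With $x=x_1-x_2-\lambda x_3$, $y=1-x_3$ and $z=1+x_1$, they become $zr+p$, $-yp$ and $-(yq+\lambda p)$. This is the entry of Table 1 with $Y=yp$ and parameter $(\lambda:1)$.

\head{Remark 2} The twelve commutative algebras, which [Bai] takes from earlier work, are the abelian entries of our list. They are $\lin{xp,yq,zr}$; the first two entries of Table 1 at $(\lambda,\mu)=(0,0)$ and $(1,0)$ respectively; the five diagonal $T$ that centralize $\fn$, in rows 1, 2, 3, 6 and 9; and the four entries of Proposition 3.6 with $\lambda=\mu$ or $\kappa=0$.

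\end{document}
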